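\documentclass[10pt]{article}

\usepackage[centering,a4paper,bottom=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\renewenvironment{abstract}{\footnotesize\begin{quote}\textbf{Abstract.}~}%
  {\end{quote}}

\title{A short proof of the sharp interface limit\\
  for snapping elastic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Helmers proved that certain phase field energies for closed two-phase
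  elastic curves $\Gamma$-converge to an energy that allows finitely many
  kinks. We give a short and self-contained proof of his theorem.
  Compactness and the lower bound follow from a pointwise inequality that
  treats interfaces and kinks alike. In the upper bound, both the closedness
  of the curve and the volume constraint are restored by correcting a mean
  value.
\end{abstract}

\section{Introduction and Result}

Lipid membranes are commonly modelled by bending energies
\cite{C70,He73}, and for membranes with two components one adds a line
tension and lets the preferred curvature depend on the phase \cite{JL96}.
Nothing in such an energy prevents a crease along a phase boundary. Helmers
\cite{H11} studies this effect for planar curves and finds the
$\Gamma$-limit of a phase field approximation in which kinks can form; in
\cite{H13} he turns to surfaces of revolution. Bellettini, Lorenzini, Novaga
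and Scala \cite{BLNS26} analyse concentration of curvature on closed curves
of fixed length for a different energy, which has no phase field.

In this paper we give a simpler proof of the main theorem of \cite{H11}. We
begin by recalling its setting.

Fix $L>0$ and $m\in(-1,1)$, and put $\S^1=\R/L\mathbb{Z}$. Let $\C$ consist
of the continuous curves $q:\S^1\to\R^2$ that are of class $H^2$, with
$|q'|=1$, on the complement of a finite set. We write $\kappa_q$ for the
signed curvature, $S_q$ for the set of jumps of $q'$, and
$|[q'](s)|\in[0,\pi]$ for the angle between $q'(s-)$ and $q'(s+)$. Let $\P$
consist of the functions $v:\S^1\to\{\pm1\}$ that have a finite jump set
$S_v$ and satisfy
\begin{equation}
  \label{eq:volume}
  \int_{\S^1} v\,dt = mL.
\end{equation}
The regular counterparts of these classes are
\begin{equation*}
  \C_\eps=\{q\in H^2(\S^1;\R^2):|q'|=1\},
  \qquad
  \P_\eps=\{v\in H^1(\S^1): v \text{ satisfies \eqref{eq:volume}}\}.
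\end{equation*}

The spontaneous curvature $C:\R\to\R$ is bounded and continuous. The
potential $\Phi:\R\to[0,\infty)$ is continuous and even, vanishes exactly at
$\pm1$, is $C^2$ near these two points, and tends to infinity at
$\pm\infty$. On $\C_\eps\times\P_\eps$ we define
\begin{equation*}
  \E_\eps(q,v)=\int_{\S^1} v^2\big(\kappa_q-C(v)\big)^2
  +\eps v'^2+\tfrac1\eps\Phi(v)+\eps\kappa_q^2\,dt,
\end{equation*}
and on $\C\times\P$
\begin{equation*}
  \E(q,v)=\int_{\S^1\sm(S_q\cup S_v)}\big(\kappa_q-C(v)\big)^2\,dt
  +\sum_{s\in S_q\cup S_v}\big(\sigma+\hat\sigma|[q'](s)|\big),
\end{equation*}
where
\begin{equation*}
  \sigma=2\int_{-1}^1\sqrt{\Phi(r)}\,dr
  \qquad\text{and}\qquad
  \hat\sigma=2\sqrt{\Phi(0)}.
\end{equation*}
Both energies are $+\infty$ elsewhere in
$X=H^1(\S^1;\R^2)\times L^1(\S^1)$, which carries its norm topology.

\begin{theorem}[Helmers \cite{H11}]
  \label{main}
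  The following statements hold as $\eps\to0$.
  \begin{itemize}
  \item[(i)] If $\E_\eps(q_\eps,v_\eps)$ is bounded, and the curves are
    translated so that $q_\eps(0)$ is bounded, then a subsequence of
    $(q_\eps,v_\eps)$ converges in $X$ to an element of $\C\times\P$.
  \item[(ii)] If $(q_\eps,v_\eps)\to(q,v)$ in $X$, then
    $\liminf\E_\eps(q_\eps,v_\eps)\geq\E(q,v)$.
  \item[(iii)] Every $(q,v)\in X$ is the limit in $X$ of pairs
    $(q_\eps,v_\eps)$ with $\limsup\E_\eps(q_\eps,v_\eps)\leq\E(q,v)$.
  \end{itemize}
\end{theorem}

We make three remarks before the proof. The first concerns the statement.
Since the energies are translation invariant, the normalisation in (i)
cannot be avoided; in \cite{H11} it is made inside the proof.

The second is a comparison with the argument in \cite{H11}, the only other
proof we know. That argument starts from the Modica--Mortola compactness
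theorem. It then bounds the energy from below separately at interfaces
without a kink, at interfaces with a kink, and at kinks within one phase,
using a lemma that locates the turning of the tangent. Here all these steps
are replaced by integrating the pointwise estimates of
Lemma~\ref{pointwise}. One bound for the atoms of the limiting energy measure
then gives both the finiteness of the singular set and the cost of each of
its points.

In the upper bound the difficulty is that a curve no longer closes up after
its kinks have been rounded. In \cite{H11} this is repaired near each kink by
the Implicit Function Theorem, which requires a non-degeneracy argument and a
separate treatment of straight cusps. We subtract the mean of the tangent
field instead. This closes the curve by an explicit formula, has no
exceptional case, and multiplies the curvature pointwise by $1+O(\eps)$.
Apart from basic facts on Sobolev functions and weak convergence, the only
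result we quote is Helly's selection theorem.

Finally, we record the origin of the ingredients. From \cite{H11} we keep the
distinction between small and large values of $|v|$, and the idea of turning
the tangent on an interval of optimal length where the phase field vanishes.
The use of a primitive of $\sqrt\Phi$ and the transition profile go back to
Modica and Mortola \cite{MM77,M87}. Finding the singular set where the phase
field approaches zero is familiar from the Ambrosio--Tortorelli approximation
\cite{AT90,B98}, and localising a lower bound by a limit measure is standard,
see \cite{FM92}. Closing a curve by subtracting its mean tangent is the device
in Whitney's proof of the Whitney--Graustein theorem \cite{W37}, and
correcting the volume by an additive constant is also classical, see
\cite{S88}. Our contribution is to combine them into a shorter proof.

\section{Proof of Theorem \ref{main}}

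We prove the three parts in order. We identify $\R^2$ with $\mathbb{C}$, so
that $q''=i\kappa_q q'$, and denote by $\angle(\cdot,\cdot)\in[0,\pi]$ the
arc length distance on the unit circle. The function
\begin{equation*}
  G(r)=2\int_0^r\sqrt{\Phi(x)}\,dx
\end{equation*}
is an odd, increasing homeomorphism of $\R$ with $G(1)=\sigma/2$. For
$0<\delta<1$ we set
\begin{equation*}
  G_\delta(r)=G(\max\{|r|,\delta\})
  \qquad\text{and}\qquad
  \hat\sigma_\delta=2\min_{[-\delta,\delta]}\sqrt\Phi.
\end{equation*}
Then $0<\hat\sigma_\delta\leq\hat\sigma$, and
$\hat\sigma_\delta\to\hat\sigma$ as $\delta\to0$.

\subsection{Equi-coercivity}

\begin{lemma}
  \label{pointwise}
  Let $(q,v)\in\C_\eps\times\P_\eps$ and
  $e=\eps v'^2+\frac1\eps\Phi(v)+\eps\kappa_q^2$. Then almost everywhere
  $|G(v)'|\leq e$ and
  \begin{equation}
    \label{eq:pointwise}
    |G_\delta(v)'|+\hat\sigma_\delta|\kappa_q|
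    \leq e+\frac{\hat\sigma}{\delta}\,|v\kappa_q|.
  \end{equation}
\end{lemma}

\begin{proof}
  By Young's inequality, $e$ dominates both $2\sqrt{\Phi(v)}|v'|=|G(v)'|$
  and $2\sqrt{\Phi(v)}|\kappa_q|$. Where $|v|>\delta$, we have
  $|G_\delta(v)'|=|G(v)'|\leq e$ and
  $\hat\sigma_\delta|\kappa_q|\leq\hat\sigma|v\kappa_q|/\delta$. Where
  $|v|\leq\delta$, the absolutely continuous function $G_\delta(v)$ is
  minimal, so its derivative vanishes almost everywhere there, while
  $\hat\sigma_\delta|\kappa_q|\leq2\sqrt{\Phi(v)}|\kappa_q|\leq e$.
\end{proof}

Now let $\eps_n\to0$ and let $(q_n,v_n)$ be a sequence for which
$\E_{\eps_n}(q_n,v_n)$ and $q_n(0)$ are bounded. Write $\kappa_n$ for the
curvature of $q_n$ and $e_n$ for the density from Lemma~\ref{pointwise}. With
$f_n=v_n(\kappa_n-C(v_n))$ the energy reads
\begin{equation}
  \label{eq:split}
  \E_{\eps_n}(q_n,v_n)=\int_{\S^1}f_n^2\,dt+\int_{\S^1}e_n\,dt.
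\end{equation}
Recall Helly's theorem: a uniformly bounded sequence of functions on a
compact interval with uniformly bounded variation has a subsequence that
converges at every point to a function of bounded variation.

\begin{lemma}
  \label{compact}
  We have $K:=\sup_n\|v_n\kappa_n\|_{L^2}<\infty$. Along a subsequence,
  $(q_n,v_n)\to(q,v)$ in $X$, and $q_n'\to q'$ and $v_n\to v$ boundedly at
  every point, for suitable representatives of the limits. Here $q'$ has
  bounded variation, $|q'|=1$, $|v|=1$ almost everywhere, and $v$ satisfies
  \eqref{eq:volume}.
\end{lemma}

\begin{proof}
  The functions $G(v_n)$ have uniformly bounded variation by
  Lemma~\ref{pointwise}, and they take the value $G(m)$ by
  \eqref{eq:volume}. Hence $G(v_n)$ and $v_n$ are uniformly bounded, and
  $v_n\kappa_n=f_n+v_nC(v_n)$ is bounded in $L^2$. Integrating
  \eqref{eq:pointwise} with $\delta=1/2$ now bounds
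  $\int|q_n''|\,dt=\int|\kappa_n|\,dt$.

  Apply Helly's theorem to $G(v_n)$ and $q_n'$, and let $q_n(0)$ converge as
  well. Since $G^{-1}$ is continuous, $v_n$ converges at every point.
  Dominated convergence gives convergence in $X$, the constraint
  \eqref{eq:volume}, and $\int\Phi(v)\,dt=\lim\int\Phi(v_n)\,dt=0$. Thus
  $|v|=1$ almost everywhere.
\end{proof}

That the limit lies in $\C\times\P$ will be shown together with the lower
bound.

\subsection{Lower bound inequality}

By \eqref{eq:split} we may pass to a further subsequence such that
$f_n\wto f$ in $L^2(\S^1)$ and $e_n\,dt$ converges weakly-$*$ to a finite
measure $\mu\geq0$ on $\S^1$. With this subsequence fixed, let
\begin{equation*}
  Z=\Big\{s\in\S^1:\ \liminf_{n\to\infty}\,\inf_I|v_n|=0
  \text{ for every open interval } I\ni s\Big\}.
\end{equation*}
The one-sided limits of $q'$ exist everywhere because $q'$ has bounded
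variation, so $|[q'](s)|$ is defined for all $s$.

\begin{lemma}
  \label{atoms}
  Every $s\in Z$ satisfies $\mu(\{s\})\geq\sigma+\hat\sigma|[q'](s)|$. In
  particular, $Z$ is finite.
\end{lemma}

\begin{proof}
  Fix $\delta\in(0,1)$ and points $a<s<b$ close to $s$ with
  $|v(a)|=|v(b)|=1$. For infinitely many $n$ there is a point of $(a,b)$ at
  which $|v_n|\leq\delta$, and therefore $G_\delta(v_n)=G(\delta)$. For these
  $n$ we integrate \eqref{eq:pointwise} over $(a,b)$ and obtain
  \begin{equation*}
    G_\delta(v_n(a))+G_\delta(v_n(b))-2G(\delta)
    +\hat\sigma_\delta\,\angle\big(q_n'(a),q_n'(b)\big)
    \leq\int_a^be_n\,dt+\frac{\hat\sigma K}{\delta}\sqrt{b-a}.
  \end{equation*}
  As $[a,b]$ is closed, letting $n\to\infty$ yields
  \begin{equation*}
    \sigma-2G(\delta)+\hat\sigma_\delta\,\angle\big(q'(a),q'(b)\big)
    \leq\mu([a,b])+\frac{\hat\sigma K}{\delta}\sqrt{b-a}.
  \end{equation*}
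  Since $|v|=1$ almost everywhere, we can let $a\uparrow s$ and
  $b\downarrow s$. Then we let $\delta\to0$.
\end{proof}

\begin{lemma}
  \label{regular}
  We have $(q,v)\in\C\times\P$, $S_q\cup S_v\subset Z$, and
  $(\kappa_q-C(v))^2=f^2$ almost everywhere.
\end{lemma}

\begin{proof}
  Put $\kappa=f/v+C(v)\in L^2(\S^1)$. Each point outside $Z$ lies in an open
  interval $I$ on which $|v_n|\geq c>0$ for all large $n$. Such $v_n$ do not
  change sign on $I$, so $v$ equals one of the constants $\pm1$ almost
  everywhere on $I$. Moreover, $1/v_n$, $C(v_n)$ and $q_n'$ converge
  pointwise and boundedly on $I$, whence
  \begin{equation*}
    q_n''=i\big(f_n/v_n+C(v_n)\big)q_n'\wto i\kappa q'
    \qquad\text{in }L^2(I).
  \end{equation*}
  Thus, off the finite set $Z$, the function $v$ is locally constant and
  $q''=i\kappa q'$. As $\kappa\in L^2(\S^1)$, this gives
  $q\in H^2(\S^1\sm Z;\R^2)$ and $\kappa_q=\kappa$.
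\end{proof}

Lemmas \ref{compact} and \ref{regular} prove (i). Since
$\int e_n\,dt\to\mu(\S^1)$, Lemmas \ref{atoms} and \ref{regular} and weak
lower semicontinuity of the $L^2$ norm give
\begin{equation*}
  \E(q,v)\leq\int_{\S^1}f^2\,dt+\mu(Z)
  \leq\liminf_{n\to\infty}\E_{\eps_n}(q_n,v_n).
\end{equation*}
For (ii) we may assume that the lower limit is finite, and we apply this
inequality to a sequence $\eps_n\to0$ along which it is attained. The points
$q_{\eps_n}(0)$ are bounded because the curves converge in $H^1$.

\subsection{Upper bound inequality}

For (iii) we need only consider $(q,v)\in\C\times\P$. Let $S=S_q\cup S_v$ and
let $N$ be its cardinality; $N\geq1$ because $|m|<1$. We first modify the
tangent and the phase field near $S$ without regard to the constraints, and
then correct their mean values.

\subsubsection{The curve}

The next lemma turns a unit vector field with small mean into the tangent of
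a closed curve of length $L$.

\begin{lemma}
  \label{closing}
  Let $\tau\in H^1(\S^1;\mathbb{C})$ satisfy $|\tau|=1$ and $\tau'=ik\tau$,
  and suppose that its mean $\bar\tau$ satisfies $|\bar\tau|\leq1/2$. Then
  there are $\gamma\in\C_\eps$ and a $C^1$ diffeomorphism $\phi$ of $\S^1$
  with $\phi(0)=0$ such that
  \begin{equation*}
    \phi'=1+O(|\bar\tau|),\qquad
    \gamma'\circ\phi=\tau+O(|\bar\tau|),\qquad
    \kappa_\gamma\circ\phi=\big(1+O(|\bar\tau|)\big)k
  \end{equation*}
  almost everywhere, with absolute implied constants.
\end{lemma}

\begin{proof}
  The field $z=\tau-\bar\tau$ has mean zero and satisfies
  $\big||z|-1\big|\leq|\bar\tau|\leq1/2$. With
  $\lambda=L/\int_{\S^1}|z|\,dt=1+O(|\bar\tau|)$ define
  \begin{equation*}
    \phi(t)=\lambda\int_0^t|z|\,dr
    \qquad\text{and}\qquad
    \gamma(\phi(t))=\lambda\int_0^tz\,dr.
  \end{equation*}
  Then $\phi(t+L)=\phi(t)+L$, the curve $\gamma$ is $L$-periodic, and
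  $\gamma'\circ\phi=z/|z|\in H^1(\S^1;\mathbb{C})$. Hence $\gamma\in\C_\eps$
  and the first two estimates hold. Differentiating the argument of $z$ gives
  the third:
  \begin{equation*}
    (\kappa_\gamma\circ\phi)\,\phi'
    =\operatorname{Im}\frac{z'}{z}
    =k\operatorname{Re}\frac{\tau}{z}
    =k\Big(1+\operatorname{Re}\frac{\bar\tau}{z}\Big).
    \qedhere
  \end{equation*}
\end{proof}

For each $s\in S$ take the closed interval with centre $s$ and length
$2\eps|[q'](s)|/\hat\sigma$; it is a single point if $s\notin S_q$. For small
$\eps$ these intervals are disjoint, and we call their union $J_\eps$. Let
$\tau_\eps=q'$ outside $J_\eps$. On each interval let $\tau_\eps$ run at
constant speed along a shortest arc of the unit circle between the values of
$q'$ at the endpoints.

Then $\tau_\eps\in H^1(\S^1;\mathbb{C})$ and $\tau_\eps'=ik_\eps\tau_\eps$,
where $k_\eps=\kappa_q$ outside $J_\eps$. The length of the arc at $s$ tends
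to $|[q'](s)|$, so
\begin{equation}
  \label{eq:arc}
  \eps|k_\eps|\to\hat\sigma/2=\sqrt{\Phi(0)}
  \qquad\text{uniformly in the interior of }J_\eps.
\end{equation}
Since $q'$ has mean zero and $|J_\eps|=O(\eps)$, the mean of $\tau_\eps$ is
$O(\eps)$. Lemma~\ref{closing} therefore provides $\phi_\eps$ and
$q_\eps\in\C_\eps$, which we translate so that $q_\eps(0)=q(0)$, with
\begin{equation}
  \label{eq:closed}
  \phi_\eps'=1+O(\eps),\qquad
  q_\eps'\circ\phi_\eps=\tau_\eps+O(\eps),\qquad
  \kappa_{q_\eps}\circ\phi_\eps=(1+O(\eps))k_\eps.
\end{equation}

\subsubsection{Phase field recovery and energy estimates}

Fix $\eta>0$; from now on implied constants may depend on it. Let
$p:[0,T]\to[0,1]$ be the inverse of
$r\mapsto\int_0^r(\Phi(x)+\eta^2)^{-1/2}\,dx$, and extend it by $p=1$ on
$[T,\infty)$. On $(0,T)$ we have $p'^2=\Phi(p)+\eta^2$, hence
\begin{equation}
  \label{eq:profile}
  \int_0^Tp'^2+\Phi(p)\,dr
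  \leq2\int_0^1\sqrt{\Phi(x)+\eta^2}\,dx\leq\frac\sigma2+2\eta.
\end{equation}
We define
\begin{equation*}
  w_\eps=v\,p\Big(\frac{\dist(\cdot,J_\eps)}{\eps}\Big),\qquad
  c_\eps=m-\frac1L\int_{\S^1}w_\eps\phi_\eps'\,dt,\qquad
  v_\eps=w_\eps\circ\phi_\eps^{-1}+c_\eps.
\end{equation*}
The function $w_\eps$ is Lipschitz, because its second factor vanishes at the
jumps of $v$. By the choice of $c_\eps$ we have $v_\eps\in\P_\eps$. Moreover,
$|w_\eps|\leq1$ and $w_\eps=v$ outside an $O(\eps)$-neighbourhood of $S$, so
\eqref{eq:volume} and \eqref{eq:closed} give $c_\eps=O(\eps)$.

\begin{lemma}
  \label{recovery}
  As $\eps\to0$, we have $(q_\eps,v_\eps)\to(q,v)$ in $X$ and
  $\limsup\E_\eps(q_\eps,v_\eps)\leq\E(q,v)+4N\eta$.
\end{lemma}

\begin{proof}
  If $t\notin S$, then $t_\eps=\phi_\eps^{-1}(t)\to t$, and for small $\eps$
  we have $q_\eps'(t)=q'(t_\eps)+O(\eps)$ and $v_\eps(t)=v(t_\eps)+c_\eps$.
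  Convergence in $X$ follows by dominated convergence.

  We substitute $\phi_\eps(t)$ for $t$ in the energy. All its terms are
  non-negative, so \eqref{eq:closed} shows that
  $\E_\eps(q_\eps,v_\eps)=(1+O(\eps))(A_\eps+B_\eps)$ with
  \begin{align*}
    A_\eps&=\int_{\S^1}(w_\eps+c_\eps)^2
    \big(\kappa_{q_\eps}\circ\phi_\eps-C(w_\eps+c_\eps)\big)^2\,dt,\\
    B_\eps&=\int_{\S^1}\eps w_\eps'^2+\tfrac1\eps\Phi(w_\eps+c_\eps)
    +\eps k_\eps^2\,dt.
  \end{align*}
  The integrand of $A_\eps$ tends to $(\kappa_q-C(v))^2$ almost everywhere.
  It is bounded by a constant times $1+\kappa_q^2$, since $k_\eps=\kappa_q$
  outside $J_\eps$ and $(w_\eps+c_\eps)k_\eps=c_\eps k_\eps=O(1)$ on
  $J_\eps$. Thus $A_\eps\to\int(\kappa_q-C(v))^2\,dt$.

  On $J_\eps$ the integrand of $B_\eps$ is $(2\Phi(0)+o(1))/\eps$ by
  \eqref{eq:arc}. As $4\Phi(0)=\hat\sigma^2$, its integral over $J_\eps$
  tends to $\hat\sigma\sum_{s\in S}|[q'](s)|$. Outside $J_\eps$ the term
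  $\eps k_\eps^2=\eps\kappa_q^2$ contributes $O(\eps)$. On each of the $2N$
  intervals of length $\eps T$ adjacent to $J_\eps$, the other two terms
  contribute
  \begin{equation*}
    \int_0^Tp'^2+\Phi(\pm p+c_\eps)\,dr
    \leq\frac\sigma2+2\eta+o(1)
  \end{equation*}
  by \eqref{eq:profile}. On the rest of $\S^1$ their sum is
  $\Phi(\pm1+c_\eps)/\eps=o(1)$, because $\Phi(\pm1)=\Phi'(\pm1)=0$ and
  $c_\eps=O(\eps)$. Adding up proves the claim.
\end{proof}

It remains to let $\eta$ tend to zero.

\begin{corollary}
  Statement (iii) of Theorem \ref{main} holds.
\end{corollary}

\begin{proof}
  By Lemma~\ref{recovery} there are $\eps_j\downarrow0$ with the following
  property: for $\eps\leq\eps_j$, the pair constructed with $\eta=1/j$ has
  distance at most $1/j$ from $(q,v)$ in $X$ and energy at most
  $\E(q,v)+(4N+1)/j$. Use this pair for $\eps_{j+1}<\eps\leq\eps_j$.
\end{proof}

\end{document}
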